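\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sw}{\mathsf{w}}
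\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}

\title[Seiberg-like duality for arbitrary vector bundles]{Seiberg-like duality for determinantal varieties of arbitrary vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A determinantal locus of a morphism of vector bundles $E\to F$ has two standard resolutions, the PAX and PAXY models. Priddis, Shoemaker and Wen proved a Seiberg-like duality between their $I$-functions when $E$ and $F$ are sums of line bundles and $\rank E\geq \rank F$. We remove both hypotheses and allow arbitrary tautological insertions. For $\rank E\geq\rank F$ their cluster transformation holds unchanged. For $\rank E<\rank F$ no formula of that shape holds in general, and an explicit determinant takes its place. The main geometric step is a decomposition of the $J$-function of the base, governed by the splitting types of the bundles on rational curves.
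\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One variety can be the geometric phase of several gauged linear sigma models, and each model comes with its own hypergeometric series, or $I$-function. When two models are Seiberg dual, physics predicts an exact relation between these series \cite{BPZ}. Resolutions of determinantal varieties are a basic example \cite{JKL}.

Let $B$ be a smooth complex projective variety and $A\colon E\to F$ a morphism of vector bundles of ranks $m$ and $n$. Fix $0\leq s<m$ and put $r=m-s$. The locus $B(A,s)$ where $A$ has rank at most $s$ is usually singular. The \emph{PAX model} $Z_A\subset\Gr(r,E)$ consists of the $r$-planes killed by $A$. The \emph{PAXY model} $\widehat Z_A$ consists of the factorizations of $A$ through an $s$-dimensional quotient of a fiber of $E$. The two varieties are isomorphic, but their presentations lead to different $I$-functions.

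Priddis, Shoemaker and Wen \cite[Theorem~1.2]{PSW} proved that these $I$-functions differ by a prefactor and a cluster change of variables. They assume that $E$ and $F$ are sums of line bundles, that $m\geq n$, and that $E^\vee\otimes F$ is globally generated. The first assumption excludes most loci defined by tangent or normal bundles. The second cannot be arranged by transposing $A$, because transposing changes the resolution. For generic $A$, the locus of rank $s-k$ has codimension $k(2r+n-m+k)$ in $B(A,s)$, and the fibers of $Z_A$ over it have dimension $rk$. So for non-square matrices the small resolution is the one with $m<n$.

In this paper $E$ and $F$ are arbitrary bundles of arbitrary ranks. We ask only that $E^\vee\otimes F$ be \emph{convex}, meaning that its pullback by every map $\PP^1\to B$ is globally generated. As in \cite{PSW}, everything is in genus zero.

\subsection{The connection to splitting types}

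The $I$-functions of \cite{PSW} are built from the $J$-function $J_B=\sum q^\beta J_\beta$, using the degrees on $\beta$ of the summands of $E$ and $F$. A non-split bundle has no such degrees. It has a splitting type on each rational curve, but the type varies among curves of the same class. Our first result supplies a substitute.

\begin{theorem}[Theorem~\ref{t:split}]\label{i:split}
For any vector bundles $E$ and $F$ on $B$, the function $J_B$ has a splitting
\[
J_\beta=\sum_{b\in\ZZ^m,\ c\in\ZZ^n}J_{\beta,b,c}
\]
in the sense of Definition~\ref{d:split}. Each $(b,c)$ that occurs is majorized by the sum of the splitting types of $(E^\vee,F^\vee)$ on some rational curves of total class $\beta$.
\end{theorem}

A splitting allows hypergeometric modifications to be made term by term, as if $b$ and $c$ were degrees of line bundles. The bound on $(b,c)$ is the delicate part. It turns convexity into the inequalities $b_i\geq c_k$, without which the terms of the two $I$-functions have poles.

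\subsection{Gromov--Witten theory of the two models}

Given a splitting, we define $I_{Z_A}$ and $I_{\widehat Z_A}$ by the formulas of \cite{PSW}, with $J_{\beta,b,c}$ in place of $J_\beta$. Splittings are not unique, and our results hold for all of them. For sums of line bundles, the obvious splitting gives back the functions of \cite{PSW}. We also define series $I_{Z_A}[\varphi]$ and $I_{\widehat Z_A}[\hat\varphi]$ in which a symmetric function of the tautological Chern roots is inserted. Exponential insertions give big $I$-functions in the style of \cite{CK}. Proposition~\ref{p:cone} shows that these lie on the Lagrangian cone.

For split bundles the underlying mirror theorems are due to Oh \cite{Oh} and Coates--Lutz--Shafi \cite{CLS}. Non-split projective bundles were treated by Iritani--Koto \cite{IK}, and non-split flag bundles by Ciocan-Fontanine--Koto \cite{CKo}. Our Lemma~\ref{l:first} and Proposition~\ref{p:gr} use their method of embedding into a trivial bundle. That method gives terms with no bound by splitting types. We remove the unwanted terms with difference operators modeled on the minuscule monopole operators of \cite{BFN}.

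\subsection{Seiberg-like duality in all ranks}

The duality of $I$-functions for a single gauge node with $m\geq n$ goes back to \cite{BPZ, GL, Don, Zha}. It has been extended to several families of quivers \cite{Zha, HZ}, in type $A$ to all genera \cite{HZ2}, and to split bundles over a base \cite{PSW}. In Section~\ref{s:fiber} we define a series $\Theta$ and a linear map $\hat\varphi\mapsto\hat\varphi^\dagger$ by explicit formulas that depend only on $m$, $n$ and $r$. Our main result is the following.

\begin{theorem}[Proposition~\ref{p:cone}, Theorem~\ref{t:main}, Proposition~\ref{p:nogo}]\label{i:main}
Let $E$ and $F$ be vector bundles of any ranks with $E^\vee\otimes F$ convex, and suppose that $Z_A$ is cut out transversally. For every splitting of $J_B$, the functions $I_{Z_A}$ and $I_{\widehat Z_A}$ lie on the Lagrangian cone of $Z_A\cong\widehat Z_A$, and
\[
I_{\widehat Z_A}[\hat\varphi](q,q_1)=I_{Z_A}\big[e^{\Theta/z}\hat\varphi^\dagger\big](q',q_1),\qquad (q')^\beta=q^\beta q_1^{\beta\cdot c_1(E)},
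\]
for every insertion $\hat\varphi$. For $\hat\varphi=1$ this gives the following.
\begin{enumerate}
\item If $m\geq n+2$, then $I_{\widehat Z_A}(q,q_1)=I_{Z_A}(q',q_1)$.
\item If $m=n+1$, then $I_{\widehat Z_A}(q,q_1)=e^{(-1)^rq_1/z}I_{Z_A}(q',q_1)$.
\item If $m=n$ and $D=c_1(F)-c_1(E)$, then
\[
I_{\widehat Z_A}(q,q_1)=(1+(-1)^rq_1)^{r+D/z}I_{Z_A}(q'',q_1),
\]
where $(q'')^\beta=(q')^\beta(1+(-1)^rq_1)^{\beta\cdot D}$.
\item If $m<n$ and $Z_A\to B$ has a fiber of positive dimension, then the insertion $e^{\Theta/z}1^\dagger$ cannot be replaced by a prefactor pulled back from $B$ and a change of Novikov variables.
\end{enumerate}
\end{theorem}

In all ranks the big $I$-functions are related by an explicit change of their parameters (Corollary~\ref{c:big}). Without convexity the duality holds in twisted Gromov--Witten theory (Remark~\ref{r:twisted}), but the untwisted series can fail to lie on the cone (Example~\ref{e:K3}).

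Section~\ref{s:fiber} proves the hypergeometric identity behind the duality, Section~\ref{s:split} proves Theorem~\ref{i:split}, and Section~\ref{s:pax} combines them.

\section{Seiberg-like duality for Grassmannians in all ranks}\label{s:fiber}

\subsection{The two hypergeometric series}

Let $\cR$ be the ring of polynomials over $\QQ$ in $\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_n,z$ that are symmetric in the $\xi_i$ and in the $\eta_k$. Put $P(\lambda)=\prod_i(\lambda-\xi_i)$, $R(\lambda)=\prod_k(\lambda-\eta_k)$, and
\[
f_{i,a}=\prod_{h=1}^a\frac{R(\xi_i+hz)}{P(\xi_i+hz)},\qquad
g_{i,a}=\prod_{h=1}^a\frac{R(\xi_i-(h-1)z)}{P(\xi_i-hz)}\qquad(a\geq0).
\]
Write $\xi'=(\xi_1,\dots,\xi_r)$, $\xi''=(\xi_{r+1},\dots,\xi_m)$ and $\Delta(y)=\prod_{i<j}(y_j-y_i)$. The sum of the entries of a vector $a$ is denoted $|a|$.

An \emph{insertion} is a power series in a variable $p$, and possibly auxiliary variables, whose coefficients are symmetric polynomials over $\cR[z^{-1}]$. For insertions $\varphi(y_1,\dots,y_r)$ and $\hat\varphi(\hat y_1,\dots,\hat y_s)$, set
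\begin{align*}
\cA[\varphi]&=\sum_{a\in\NN^r}p^{|a|}\frac{(\Delta\varphi)(\xi'+az)}{\Delta(\xi')}\prod_{j=1}^rf_{j,a_j},\\
\cB[\hat\varphi]&=\sum_{a\in\NN^s}p^{|a|}\frac{(\Delta\hat\varphi)(\xi''-az)}{\Delta(\xi'')}\prod_{j=1}^sg_{r+j,a_j}.
\end{align*}

Let $\Res$ denote the coefficient of $\lambda^{-1}$ in the expansion at $\lambda=\infty$. For $k,l\geq0$ define
\begin{equation}\label{e:G}
G_{k,l}=\sum_{d\geq0}p^d\Res\left(\frac{(\lambda+dz)^k\lambda^l}{P(\lambda)}\prod_{h=1}^d\frac{R(\lambda+hz)}{P(\lambda+hz)}\right)\in\cR[[p]].
\end{equation}
At $p=0$ this is $0$ for $k+l<m-1$ and $1$ for $k+l=m-1$. Hence $G=(G_{k,l})_{0\leq k,l<m}$ is invertible over $\cR[[p]]$. Let $G^+=(G_{k+1,l})_{0\leq k,l<m}$, and define $\Theta\in p\cR[[p]]$ by
\[
p\,\partial_p\Theta=|\xi|-\tr(G^+G^{-1}).
\]
For a Schur polynomial $\mathsf s_\mu(\hat y_1,\dots,\hat y_s)$, define
\begin{equation}\label{e:dagger}
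\mathsf s_\mu^\dagger(y)=\frac{1}{\Delta(y)}\det\big(y_1^k,\dots,y_r^k,\ G_{k,\mu_1+s-1},\ G_{k,\mu_2+s-2},\dots,G_{k,\mu_s}\big)_{0\leq k<m},
\end{equation}
where the $k$th row of the matrix is displayed. Extend $\dagger$ linearly to all insertions. Note that $1^\dagger=1+O(p)$.

\begin{proposition}\label{p:fiber}
For all $m$, $n$ and $\hat\varphi$,
\begin{equation}\label{e:fiber}
\cB[\hat\varphi]=\cA\big[e^{\Theta/z}\hat\varphi^\dagger\big].
\end{equation}
Moreover,
\begin{equation}\label{e:cases}
e^{\Theta/z}1^\dagger=
\begin{cases}
1&\text{if } m\geq n+2,\\
e^{-p/z}&\text{if } m=n+1,\\
(1-p)^{r+(|\xi|-|\eta|)/z}&\text{if } m=n.
\end{cases}
\end{equation}
Identity \eqref{e:fiber} remains true if $R$ is replaced throughout by any power series in auxiliary variables with coefficients in $\cR[\lambda]$.
\end{proposition}

\subsection{The proof of Proposition~\ref{p:fiber}}

As in the Hori--Vafa formula \cite{BCK}, both series are built from determinants of one-variable series. Put
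\[
f_i^{(k)}=\sum_{a\geq0}p^a(\xi_i+az)^kf_{i,a},\qquad g_i^{(l)}=\sum_{a\geq0}p^a(\xi_i-az)^lg_{i,a}.
\]
The next lemma is a duality relation of the kind studied by Beukers--Jouhet \cite{BJ}. The residue proof is that of Feng--Kuznetsov--Yang \cite{FKY}.

\begin{lemma}\label{l:pair}
We have $G_{k,l}=\sum_{i=1}^m f_i^{(k)}g_i^{(l)}/P'(\xi_i)$.
\end{lemma}

\begin{proof}
The $d$th rational function in \eqref{e:G} has at most simple poles, at $\lambda=\xi_i-a'z$ with $0\leq a'\leq d$. With $a=d-a'$, the residue there is
\[
(\xi_i+az)^kf_{i,a}\,(\xi_i-a'z)^lg_{i,a'}/P'(\xi_i).
\]
The sum of these residues is $\Res$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fiber}]
Let $\mathsf U=(f_i^{(k)})$ and $\mathsf U^+=(f_i^{(k+1)})$, with rows $0\leq k<m$ and columns $1\leq i\leq m$. The lemma gives $\mathsf U^+\mathsf U^{-1}=G^+G^{-1}$. Since $zp\,\partial_pf_i^{(k)}=f_i^{(k+1)}-\xi_if_i^{(k)}$, we have $zp\,\partial_p\log\det\mathsf U=-p\,\partial_p\Theta$. Therefore
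\[
\det\mathsf U=\Delta(\xi)e^{-\Theta/z}.
\]

Let $\mathsf T$ be the $m\times m$ matrix whose first $r$ columns are those of the identity, and whose $(r+j)$th column is $\big(g_i^{(\mu_j+s-j)}/P'(\xi_i)\big)_i$. The bialternant formula for $\mathsf s_\mu$ gives
\[
\det\mathsf T=\frac{(-1)^{\binom s2}\Delta(\xi'')}{\prod_{i>r}P'(\xi_i)}\,\cB[\mathsf s_\mu]=\frac{\Delta(\xi')}{\Delta(\xi)}\,\cB[\mathsf s_\mu].
\]
By the lemma, the $k$th row of $\mathsf U\mathsf T$ is $(f_1^{(k)},\dots,f_r^{(k)},G_{k,\mu_1+s-1},\dots,G_{k,\mu_s})$. Expanding the first $r$ columns by linearity gives $\det(\mathsf U\mathsf T)=\Delta(\xi')\cA[\mathsf s_\mu^\dagger]$. Comparing the three determinants proves \eqref{e:fiber}. We used only that $R$ is polynomial in $\lambda$ at each order in the auxiliary variables.

Now let $m\geq n$. The $d$th rational function in \eqref{e:G} has degree $k+l-m-d(m-n)$. So $G_{k,l}=0$ for $k+l<m-1$. For $k+l=m-1$ it equals $1$ if $m>n$, and $(1-p)^{-1}$ if $m=n$. The matrix in \eqref{e:dagger} for $\mu=0$ is then block triangular, and $1^\dagger$ equals $1$ or $(1-p)^{-s}$ respectively.

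Write $P(\lambda)-pR(\lambda+z)=\sum_{k\leq m}\kappa_k\lambda^k$. The recursion for $f_{i,a}$ says that $\sum_k\kappa_kf_i^{(k)}=0$. Thus $\mathsf U^+\mathsf U^{-1}$ is a companion matrix, and $p\,\partial_p\Theta=|\xi|+\kappa_{m-1}/\kappa_m$. In the three cases of \eqref{e:cases} this gives $\Theta=0$, $\Theta=-p$ and $\Theta=(|\xi|-|\eta|+mz)\log(1-p)$.
\end{proof}

\section{Splittings of the $J$-function}\label{s:split}

From now on $H^*$ denotes rational cohomology in even degrees. For $k\in\ZZ$ and a formal variable $\epsilon$, put
\[
[a]_k=\frac{\prod_{h\leq k}(a+hz)}{\prod_{h\leq0}(a+hz)},\qquad
\{a\}_k=\frac{\prod_{h\leq k}(1+\epsilon(a+hz))}{\prod_{h\leq0}(1+\epsilon(a+hz))}.
\]
These satisfy
\begin{equation}\label{e:cocycle}
[a]_{k+l}=[a]_k[a+kz]_l,\qquad\{a\}_{k+l}=\{a\}_k\{a+kz\}_l.
\end{equation}
The function $1/[a]_k$ is a power series in $a$ over $\QQ[z^{\pm1}]$, and it vanishes at $a=0$ if $k<0$. For $k\geq0$, the polynomial $\{a\}_k$ has degree $k$ in $\epsilon$ and leading coefficient $[a]_k$. For $d\in\ZZ^r$ we write
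\begin{equation}\label{e:rho}
\rho_d(y)=\prod_{i\neq j}[y_i-y_j]_{d_i-d_j}=(-1)^{(r-1)|d|}\frac{\Delta(y+dz)}{\Delta(y)}.
\end{equation}

\subsection{Lagrangian cones}\label{ss:cones}

Our series are formal in monomials $q^\beta Q^k$, with exponent $(\beta,k)\in\Eff(B)\times\NN^l$, and in further auxiliary variables. Their coefficients are Laurent polynomials in $z$. A series is \emph{small} if it has no constant term and no negative powers of $z$. Every variety $X$ below lies in a product of $B$ with Grassmannians. A curve class $\gamma$ on $X$ is recorded by a monomial $\mathbf q^\gamma=q^\beta Q^k$, its \emph{weight}, which lists its image in $B$ and its degrees in the Grassmannians.

We normalize Givental's cone $\cL_X$ to be the set of series
\begin{equation}\label{e:cone}
1+\frac{\mathbf t(z)}z+\sum_{k,\gamma}\frac{\mathbf q^\gamma}{k!}\ev_{0*}\left(\frac{\prod_{i=1}^k\ev_i^*\mathbf t(-\psi_i)}{z(z-\psi_0)}\cap[\overline M_{0,k+1}(X,\gamma)]^{\mathrm{vir}}\right)
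\end{equation}
with $\mathbf t$ small. For $\mathbf t=\tau$ independent of $z$, this is $J_X(\tau)$. For a $K$-class $V$, the twisted cone $\cL_X^V$ is defined by inserting $\sum_i\epsilon^ic_i(R\pi_*f^*V-\ev_0^*V)$ in \eqref{e:cone}, where $\pi$ and $f$ are the universal curve and map.

Let $\vartheta(a)\in\epsilon\QQ[a,z][[\epsilon]]$ be the solution of $\vartheta(a)-\vartheta(a-z)=z\log(1+\epsilon a)$ with $\vartheta(0)=0$. Then $\Gamma(a)=e^{\vartheta(a)/z}$ satisfies $\Gamma(a+kz)/\Gamma(a)=\{a\}_k$. Let $\Gamma(V)$ be the corresponding multiplicative characteristic class. We use four known results.

\smallskip
\noindent\textbf{(G1)} \emph{Structure of the cone} \cite{Giv}. Put $M(\tau)\phi=z\partial_\phi J_X(\tau)$. Then $z\partial_\phi M=M\circ(\phi\,*_\tau)$. The cone $\cL_X$ consists of the series $M(\tau)v$ with $\tau$ and $v-1$ small and $\tau$ independent of $z$.

\smallskip
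\noindent\textbf{(G2)} \emph{Quantum Riemann--Roch} \cite[Corollary~4]{CG}, \cite{CCIT, Ton}. We have $\cL_X^V=\Gamma(V)^{-1}\cL_X$. Here $V$ may be a sum of classes whose Chern roots are shifted by scalar parameters.

\smallskip
\noindent\textbf{(G3)} \emph{Quantum Lefschetz} \cite{KKP}, \cite[Theorem~1.1]{Coa}. Let $j\colon Z\to X$ be the zero locus of a transverse section of a convex bundle $V$. Let $\delta$ be an additive function of the exponent whose value on $\mathbf q^\gamma$ is $\gamma\cdot c_1(V)$. Suppose that, in a point of $\cL_X^V$, the coefficient of each $q^\beta Q^k$ is a polynomial in $\epsilon$ of degree at most $\delta(\beta,k)$. Taking the coefficient of $\epsilon^{\delta(\beta,k)}$ in each and applying $j^*$ gives a point of $\cL_Z$. Indeed, $R\pi_*f^*V-\ev_0^*V$ is a bundle of rank $\gamma\cdot c_1(V)$, so this operation replaces its total Chern class by its Euler class, and the cited theorem applies.

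\smallskip
\noindent\textbf{(G4)} \emph{The big $I$-function of a Grassmannian} \cite{BCK, CK, Web}. Let $y_1,\dots,y_r$ be the Chern roots of the dual tautological bundle on $\Gr(r,N)$. Let $t(y)=\sum t_ke_k(y)$, where the $e_k$ are the elementary symmetric polynomials and the $t_k$ are formal. Then
\[
\sum_{d\in\NN^r}Q^{|d|}I_d(y)e^{t(y+dz)/z}\in\cL_{\Gr(r,N)},\qquad I_d(y)=\frac{\rho_d(y)}{\prod_j[y_j]_{d_j}^N}.
\]

The next lemma is also known; see \cite{CG, IK} for (a) and (b), and \cite{Kau} for the quantum product in (c).

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item[(a)] Let $t$ be a set of auxiliary variables. Let $\Phi$ be a series whose coefficients are polynomials in $z$ and $z\partial_t$, and which vanishes when all variables other than $t$ are set to zero. Then $e^{\Phi/z}$ preserves $\cL_X$.
\item[(b)] The points of $\cL_X$ are the series $J_X(\tau)$ with $\tau=\tau(z)$ small, and $\tau$ is unique.
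\item[(c)] The exterior product of points of $\cL_X$ and $\cL_{X'}$ lies on $\cL_{X\times X'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (G1), $\Phi M(\tau)v=M(\tau)v'$, where $v'$ has no negative powers of $z$. So a path $M(\tau)v$ solves $z\dot f=\Phi f$ provided that $\dot\tau*v+z\dot v=v'$. As $v|_{z=0}$ is invertible for $*$, this equation determines $\dot\tau$ and $\dot v$. It can be integrated order by order, since $v'$ has positive order in the variables other than $t$. Evaluate at time $1$.

(b) By (a), $J_X(\tau)$ lies on the cone. Its parameter $\mathbf t$ is $\tau$ plus terms of higher order, so $\tau\mapsto\mathbf t$ is bijective.

(c) The forgetful map $\overline M_{0,3+k+k'}\to\overline M_{0,3+k}\times\overline M_{0,3+k'}$ is birational. By the product formula \cite{Beh}, the quantum product at $\tau\otimes1+1\otimes\tau'$ is therefore $*_\tau\otimes*_{\tau'}$. The quantum product determines $M$ through the divisor equation for an ample class and the value $e^{\tau/z}$ in degree zero. So $M$ is also a tensor product, and (G1) applies.
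\end{proof}

\begin{lemma}\label{l:obstruction}
Let $f\in\cL_X$ have coefficient $f_\bk$ at the exponent $\bk=(\beta,k)$, with $f_0=e^{u/z}$. Let $\cM$ be a monoid of exponents containing those of all rational curves in $X$. Suppose that $\bk\notin\cM$, and that $f_{\bk'}=0$ for every proper summand $\bk'$ of $\bk$ outside $\cM$. Then $ze^{-u/z}f_\bk$ has no negative powers of $z$.
\end{lemma}

\begin{proof}
Write $f=J_X(\tau)$, so that $\tau_0=u$. Let $\bk'\notin\cM$, and suppose that $\tau$ has zero coefficient at all proper summands of $\bk'$ outside $\cM$. Then $f_{\bk'}=e^{u/z}\tau_{\bk'}/z$, since any other contribution would express $\bk'$ as a sum of elements of $\cM$. By induction, $\tau_{\bk'}=0$ for the proper summands of $\bk$ outside $\cM$. Hence $ze^{-u/z}f_\bk=\tau_\bk$.
\end{proof}

\subsection{Split points and splittings}

Let $E_1,\dots,E_l$ be bundles on $X$ of ranks $m_1,\dots,m_l$. Introduce variables $x$ in $l$ blocks of these sizes, standing for the Chern roots of the $E_i^\vee$. Let $W$ be the group permuting each block, and $\Delta$ the product of the Vandermonde determinants of the blocks. Integer vectors $b$ are divided into blocks in the same way. We write $|b|\in\ZZ^l$ for the vector of block sums and $W_b$ for the stabilizer of $b$.

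Let $u=\sum u_\alpha\phi_\alpha$ be a formal point of $H^*(B)$, and put $\cP=H^*(X)[z^{\pm1}][[x,u]]$. Let $\pi\colon Y\to X$ be the fiber product of the complete flag bundles of the $E_i$. Sending the $j$th variable of a block to $c_1((S_j/S_{j-1})^\vee)$ defines a $W$-equivariant surjection
\[
\langle\,\cdot\,\rangle\colon\cP\to H^*(Y)[z^{\pm1}][[u]].
\]
If $\varphi\in\cP^W$, then $\langle\varphi\rangle$ comes from $X$. Since $\pm\Delta$ is the relative Euler class of $\pi$,
\begin{equation}\label{e:push}
\langle\varphi\rangle=\pm|W|^{-1}\pi_*\langle\Delta\varphi\rangle.
\end{equation}

A \emph{family} is a collection $J_{\beta,b}\in\Delta^{-1}\cP$, for $\beta\in\Eff(B)$, with $\sw J_{\beta,b}=J_{\beta,\sw b}$ for all $\sw\in W$. Its sum over a $W$-orbit lies in $\cP^W$, because an antisymmetric series is divisible by $\Delta$. Its \emph{generating function} is
\[
\JJ(t)=\Big\langle\sum_{\beta,b}q^\beta Q^{|b|}J_{\beta,b}\,e^{t(x+bz)/z}\Big\rangle,
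\]
where $t(x)=\sum t_ke_k(x)$ involves the elementary symmetric polynomials of all blocks. By \eqref{e:push}, $\JJ$ depends only on the classes $\langle\Delta J_{\beta,b}\rangle$.

\begin{definition}
Suppose that the $E_i^\vee$ are globally generated, and let $Q_i$ record the degree of $E_i^\vee$ on a curve. A \emph{split point} of $(X;E_1,\dots,E_l)$ is a family supported on $b\geq0$ with $J_{0,0}=e^{u/z}$ and $\JJ(t)\in\cL_X$.
\end{definition}

\begin{lemma}\label{l:modify}
Suppose that $\JJ(t)\in\cL_X$.
\begin{enumerate}
\item[(a)] Let $\varphi$ be a small series whose coefficients are polynomials in $z$, the $e_k(x+bz)$, and the classes $\ell+(\beta\cdot\ell)z$ for $\ell\in H^2(B)$. Multiplying each term of $\JJ$ by $e^{\varphi/z}$ gives a point of $\cL_X$.
\item[(b)] Let $V$ be associated with a virtual representation of $\prod\GL_{m_i}$, with Chern roots $\omega(x)$ of multiplicities $n_\omega\in\ZZ$. Multiplying each term of $\JJ$ by $\prod_\omega\{\omega(x)\}_{\omega(b)}^{n_\omega}$ gives a point of $\cL_X^V$.
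\end{enumerate}
\end{lemma}

\begin{proof}
By the divisor equation we may multiply each term by $e^{t_\ell(\ell/z+\beta\cdot\ell)}$, with $t_\ell$ a new variable. Then $z\partial_{t_k}$ and $z\partial_{t_\ell}$ act on the terms by $e_k(x+bz)$ and $\ell+(\beta\cdot\ell)z$. So (a) follows from Lemma~\ref{l:cone}(a). For (b), take $\varphi=\sum n_\omega\vartheta(\omega(x+bz))$ and apply (G2).
\end{proof}

Now take $X=B$. Let $b^\uparrow$ be the vector $b$ with each block sorted increasingly, and let $\sigma(b)$ be the vector of partial sums $b_1+\dots+b_j$ within each block. Write $k\succeq k'$ if $k\geq k'$ entrywise, with equality in the last entry of each block. Then
\begin{equation}\label{e:super}
\sigma(b)\succeq\sigma(b^\uparrow),\qquad\sigma((b+b')^\uparrow)\succeq\sigma(b^\uparrow)+\sigma(b'^\uparrow).
\end{equation}
For $f\colon\PP^1\to B$, let $b(f)$ be the sorted vector of degrees of the line bundle summands of the $f^*E_i^\vee$. Let $\cM$ be the set of exponents $(\beta,k)$ for which there are finitely many maps $f_\nu\colon\PP^1\to B$, possibly none, with
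\[
\beta=\sum_\nu f_{\nu*}[\PP^1],\qquad k\succeq\sigma\Big(\sum_\nu b(f_\nu)\Big).
\]
This is a monoid. Call $(\beta,b)$ \emph{admissible} if $(\beta,\sigma(b^\uparrow))\in\cM$. This says that each block of $b$ is majorized by the same block of $\sum b(f_\nu)$. In that case $|b|=(\beta\cdot c_1(E_i^\vee))_i$, and within each block
\begin{equation}\label{e:minmax}
\sum_\nu\min b(f_\nu)\leq\min b\leq\max b\leq\sum_\nu\max b(f_\nu).
\end{equation}
In particular $b_j\geq-\beta\cdot\ell$ for a fixed sufficiently ample $\ell$, so each $\beta$ has finitely many admissible $b$. By \eqref{e:super}, sums of admissible pairs are admissible.

\begin{definition}\label{d:split}
A \emph{splitting} of $J_B$ along arbitrary bundles $E_1,\dots,E_l$ is a family supported on admissible pairs, with $J_{0,0}=e^{u/z}$, whose generating function at $Q=1$ satisfies
\[
\JJ(t)\in\cL_B\qquad\text{and}\qquad\JJ(0)=J_B(u).
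\]
\end{definition}

\begin{theorem}\label{t:split}
The function $J_B$ has a splitting along any finite list of vector bundles.
\end{theorem}

\begin{remark}\label{r:twist}
Splittings transform under duals and under twists by line bundles. Dualizing $E_i$ negates $x$ and $b$ in its block. Twisting shifts them by $\ell$ and $\beta\cdot\ell$ for some $\ell\in H^2(B)$. Both operations preserve admissibility, and they preserve the cone condition by Lemma~\ref{l:modify}(a). If the $E_i^\vee$ are globally generated, a splitting is a split point, since $b\geq0$ and $q^\beta Q^{|b|}$ is the weight of $\beta$.
\end{remark}

\begin{example}\label{e:split}
Suppose that the $E_i^\vee$ are sums of line bundles with first Chern classes $\ell_j$. Put $\chi=\Delta^{-1}\prod_{i<j}(\ell_j-x_i)$, the product being taken within blocks. Then $\langle\sum_\sw\sw(\chi\varphi)\rangle=\varphi(\ell)$ for all $\varphi\in\cP$. To see this, treat the $\ell_j$ as indeterminates and set $x=\ell$; only $\sw=1$ survives. Hence
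\[
J_{\beta,b}=J_\beta\sum_{\sw(\beta\cdot\ell)=b}\sw\chi
\]
has generating function $\sum q^\beta J_\beta e^{t(\ell+(\beta\cdot\ell)z)/z}$. It is a splitting, by \eqref{e:super} and by Lemma~\ref{l:modify}(a) applied to $J_B$. Using it amounts to setting $x=\ell$ and $b=\beta\cdot\ell$, as in \cite{PSW}.
\end{example}

\subsection{Grassmannian bundles and flag bundles}

In this subsection the $E_i^\vee$ are globally generated. Choose embeddings $E_i\subset\cO^N$ with quotient bundles $U_i$. The first lemma is the construction of \cite{IK, CKo}, applied to $B=\Gr(m_i,E_i)$.

\begin{lemma}\label{l:first}
There is a split point of $(B;E_1,\dots,E_l)$.
\end{lemma}

\begin{proof}
Let $X=B\times\prod\Gr(m_i,N)$, with tautological bundles $T_i$. The graph of the classifying map of the $E_i$ is the zero locus of a transverse section of the globally generated bundle $V=\bigoplus T_i^\vee\otimes U_i$. On the graph, $T_i$ restricts to $E_i$.

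First regard the variables $x_{ij}$ as scalars. Let $V_x$ be the class on $B$ with Chern roots $x_{ij}+\kappa$, where $\kappa$ runs over the Chern roots of $U_i$. Let $\sum q^\beta J^V_\beta(x)$ be the point of $\cL_B^{V_x}$ with $\mathbf t=u$. Since the $U_i$ are convex, $J_\beta^V$ is polynomial in $x$ and $\epsilon$, of degree at most $\sum m_i\,\beta\cdot c_1(U_i)$ in $\epsilon$. By (G2) and Lemma~\ref{l:cone}(b),
\[
\Gamma(V_x)\sum_\beta q^\beta J^V_\beta(x)=J_B(\tau(x))
\]
for a small series $\tau=\sum\tau^\alpha\phi_\alpha$ in $q,u,\epsilon$. Its coefficients are $W$-invariant polynomials in $x$.

Now let $x$ stand for the Chern roots of the $T_i^\vee$, and let $I_b(x)$ be the product over the blocks of the factors in (G4). By (G4) and Lemma~\ref{l:cone}(c), the series $J_B(u')\sum_bQ^{|b|}I_b(x)e^{t(x+bz)/z}$ lies on $\cL_X$. Replace each $e_k(x)$ in $\tau$ by $z\partial_{t_k}$, apply $\exp(\sum\tau^\alpha\partial_{u'_\alpha})$, and set $u'=0$. This replaces $J_B(u')$ in the $b$th term by $J_B(\tau(x+bz))$. After multiplication by $\Gamma(V)^{-1}$, we find that the family
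\[
I_b(x)\,J_\beta^V(x+bz)\prod_{i,j,\kappa}\{x_{ij}+\kappa\}_{b_{ij}}
\]
has generating function on $\cL_X^V$. Its degree in $\epsilon$ is at most
\[
\sum_i\big(m_i\,\beta\cdot c_1(U_i)+(N-m_i)|b|_i\big),
\]
which is the degree of $c_1(V)$. Now apply (G3).
\end{proof}

\begin{proposition}\label{p:gr}
Let $J$ be a split point of $(X;E_1,\dots,E_l)$. Let $E$ be one of the $E_i$, with block $x_1,\dots,x_m$, and let $S$ be the tautological bundle on $\Gr(r,E)$. Then
\begin{equation}\label{e:gr}
J_{\beta,b}\,\frac{\rho_d(y)}{\prod_{j=1}^r\prod_{i=1}^m[y_j-x_i]_{d_j-b_i}}\qquad(d\in\NN^r)
\end{equation}
is a split point of $(\Gr(r,E);E_1,\dots,E_l,S)$.
\end{proposition}

\begin{proof}
By (G4) and Lemma~\ref{l:cone}(c), $J_{\beta,b}I_d(y)$ is a split point of $X\times\Gr(r,N)$. The subvariety $\Gr(r,E)$ is cut out transversally by the globally generated bundle $V=S^\vee\otimes U$, where $U=\cO^N/E$. Apply Lemma~\ref{l:modify}(b) with $V=S^\vee\otimes(\cO^N-E)$. Let $\kappa$ run over the Chern roots of $U$. By \eqref{e:cocycle}, the image of the modification factor under $\langle\,\cdot\,\rangle$ is
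\[
\prod_j\frac{\{y_j\}_{d_j}^N}{\prod_i\{y_j-x_i\}_{d_j-b_i}}
=\prod_j\Big(\prod_\kappa\{y_j+\kappa\}_{d_j}\prod_i\{y_j-x_i+(d_j-b_i)z\}_{b_i}\Big).
\]
As $b,d\geq0$, this is a polynomial in $\epsilon$ of degree $(N-m)|d|+r\sum_{i=1}^m b_i$, which is the degree of $c_1(V)$. Its leading coefficient is the left side with square brackets in place of braces. By \eqref{e:push} we may apply (G3), and we obtain \eqref{e:gr}.
\end{proof}

Put $C_b(x)=\prod_{j<i}[x_j-x_i]_{b_j-b_i}^{-1}$, the product being taken within blocks. By \eqref{e:cocycle}, $C_{b+b'}(x)=C_b(x)C_{b'}(x+bz)$. For sorted $b$,
\[
C_b=\prod_{b_j<b_i}\ \prod_{h=0}^{b_i-b_j-1}(x_j-x_i-hz).
\]
A term $J_{\beta,b}$ of a family is $W_b$-invariant, so it has no pole along $x_i=x_j$ when $b_i=b_j$. For sorted $b$ we therefore have
\begin{equation}\label{e:Creg}
C_bJ_{\beta,b}\in\cP^{W_b},\qquad\Delta/C_b\in\cP.
\end{equation}
Fix an ample class on $B$. The \emph{height} of a pair $(\beta,b)$ with $b\geq0$ is $\deg\beta$ plus the sum of the entries of $\sigma(b^\uparrow)$. It is superadditive by \eqref{e:super}, it vanishes only at $(0,0)$, and finitely many pairs have a given height.

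\begin{lemma}\label{l:flag}
Let $J$ be a split point of $(B;E_1,\dots,E_l)$. Let $(\beta,b)$, with $b$ sorted, have least height among the non-admissible pairs with $J_{\beta,b}\neq0$. Then $ze^{-u/z}\langle C_bJ_{\beta,b}\rangle$ has no negative powers of $z$.
\end{lemma}

\begin{proof}
The flag bundle $Y\to B$ is a tower of Grassmannian bundles $\Gr(j,S_{j+1})$. Apply Proposition~\ref{p:gr} at each stage and set $t=0$. This gives a point $f\in\cL_Y$, whose exponents $(\beta,k)$ record the degrees of all the $S_j^\vee$. The degree of a rank $j$ quotient of a bundle on $\PP^1$ is at least the sum of the $j$ smallest degrees of its summands. So the exponent of every rational curve in $Y$ lies in $\cM$.

On $Y$ the Chern roots of $S_j^\vee$ are $x_1,\dots,x_j$, so we may compute $f$ by substituting $y_i=x_i$ at each stage. The fraction in \eqref{e:gr} then vanishes unless $d_i\geq b_i$ for all $i\leq r$. If equality holds for all such $i$, it equals $\prod_{j\leq r<i}[x_j-x_i]^{-1}_{b_j-b_i}$. Consequently $J_{\beta',b'}$ contributes only to exponents $(\beta',k')$ with $k'\succeq\sigma(b')$, and its contribution at $k'=\sigma(b')$ is $C_{b'}J_{\beta',b'}$.

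Let $\bk=(\beta,\sigma(b))\notin\cM$. Suppose that $J_{\beta',b'}\neq0$ contributes to a summand $(\beta',k')$ of $\bk$ outside $\cM$. Then $(\beta',b')$ is not admissible, and
\[
\sigma(b'^\uparrow)\leq\sigma(b')\leq k'\leq\sigma(b).
\]
Minimality of the height forces $\beta'=\beta$ and equality throughout, so $b'=b$. Thus $f_\bk=\langle C_bJ_{\beta,b}\rangle$, and Lemma~\ref{l:obstruction} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{t:split}}

We show that the regularity in Lemma~\ref{l:flag} is enough to remove the term. A \emph{kernel} is a $W$-equivariant collection $K_b\in\Delta^{-1}\QQ[x,z]$ supported on one orbit of vectors $b\geq0$. It acts on families by
\begin{equation}\label{e:conv}
(KJ)_{\beta,b}=\sum_{b'+b''=b}J_{\beta,b'}\,K_{b''}(x+b'z).
\end{equation}
The result is again a family. Indeed, along $x_i=x_j$ the first factor can have a pole only if $b'_i\neq b'_j$, and the second only if $b'_i=b'_j$. A composite $K^k\cdots K^1$ of kernels also acts by \eqref{e:conv}, with entries
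\[
K_b=\sum_{b^1+\dots+b^k=b}\ \prod_{a=1}^kK^a_{b^a}\big(x+(b^1+\dots+b^{a-1})z\big).
\]
Its \emph{degree} is the common value of $|b|$ on its support. We let $q^\beta$ act on families by shifting the first index.

\begin{lemma}\label{l:gauge}
Let $K^\alpha$ be power series in $u$ whose coefficients are $\QQ[z]$-linear combinations of composites of kernels of degree $k$. If $(\beta,k)\neq0$ and $\cK=q^\beta\sum_\alpha K^\alpha z\partial_{u_\alpha}$, then $e^{-\cK/z}$ preserves split points.
\end{lemma}

\begin{proof}
For a kernel $K$, consider $\sum_bK_b(x)e^{(t(x+bz)-t(x))/z}$. Its coefficients as a series in $t$ are $W$-invariant elements of $\Delta^{-1}\QQ[x,z]$, hence polynomials in $z$ and the $e_j(x)$. Replace $e_j(x)$ by $z\partial_{t_j}$, placed to the right of $t$, and multiply by $Q^{\deg K}$. The resulting differential operator takes the generating function of $J$ to that of $KJ$. So $\cK$ acts on generating functions by an operator as in Lemma~\ref{l:cone}(a), with derivatives in $t$ and $u$.
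\end{proof}

\begin{lemma}\label{l:leading}
Let $b\geq0$ be sorted and $g\in\QQ[x,z]^{W_b}$. Some $\QQ[z]$-linear combination $K$ of composites of kernels has $K_b=g/C_b$, and $K_{b'}=0$ unless $\sigma(b'^\uparrow)\succeq\sigma(b)$.
\end{lemma}

\begin{proof}
Write $b=b^1+\dots+b^k$ with $k\geq1$, where $b^a$ is the indicator vector of the entries of $b$ that are at least $a$. Each $b^a$ is sorted, and $C_{b^a}$ divides $\Delta$. For homogeneous $g_a\in\QQ[x]^{W_{b^a}}$, let $K^a$ be the kernel on the orbit of $b^a$ with $K^a_{b^a}=g_a/C_{b^a}$.

By \eqref{e:super}, the composite has the required support. Also $b$ is a sum of permutations of the $b^a$ in only one way. So the entry at $b$ is
\[
C_b^{-1}\prod_ag_a\big(x+(b^1+\dots+b^{a-1})z\big).
\]
The numerator is homogeneous, $W_b$-invariant, and congruent to $\prod g_a$ modulo $z$. The products $\prod g_a$ span $\QQ[x]^{W_b}$, because within a block a power sum over $\{j:b_j=a\}$ is the difference of those over $\{j:b_j\geq a\}$ and $\{j:b_j\geq a+1\}$. Induction on the degree finishes the proof.
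\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:split}]
By Remark~\ref{r:twist} we may assume that the $E_i^\vee$ are globally generated. Start with the split point $J$ of Lemma~\ref{l:first}.

We first remove the non-admissible terms. Take $(\beta,b)$ as in Lemma~\ref{l:flag}. By that lemma and averaging over $W_b$,
\[
ze^{-u/z}\langle C_bJ_{\beta,b}\rangle=\sum_\alpha\phi_\alpha\langle g_\alpha\rangle,\qquad g_\alpha\in\QQ[x,z]^{W_b}[[u]].
\]
Apply Lemma~\ref{l:leading} to each coefficient of $g_\alpha$ to obtain $K^\alpha$, and replace $J$ by $e^{-\cK/z}J$ as in Lemma~\ref{l:gauge}. By superadditivity, this changes only the orbit of $(\beta,b)$ and terms of greater height. The change at $(\beta,b)$ comes from $J_{0,0}$, and equals
\[
-\frac{e^{u/z}}{zC_b}\sum_\alpha\phi_\alpha g_\alpha.
\]
So now $\langle C_bJ_{\beta,b}\rangle=0$, and $\langle\Delta J_{\beta,b}\rangle=0$ by \eqref{e:Creg}. By \eqref{e:push} we may set the terms of this orbit to zero without changing $\JJ$.

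Repeat this step. Each term changes finitely often, and the limit is a split point supported on admissible pairs. We may then set $Q=1$.

It remains to arrange that $\JJ(0)=J_B(u)$. Let $\beta$ have least degree among the classes at which the two series differ. By Lemma~\ref{l:cone}(b), the coefficient of $q^\beta$ in $\JJ(0)-J_B(u)$ is $z^{-1}e^{u/z}\sum\tau^\alpha\phi_\alpha$, with $\tau^\alpha\in\QQ[z][[u]]$. Both series are supported on sums of classes of rational curves, so some pair $(\beta,b)$ is admissible. Let $K$ be the kernel with constant value $1/|Wb|$ on the orbit of $b$, and apply Lemma~\ref{l:gauge} with $K^\alpha=\tau^\alpha K$. This removes the difference at $\beta$, and otherwise affects only classes of greater degree. The support stays admissible, because admissible pairs are closed under addition. Iterating gives a splitting.
\end{proof}

\section{PAX/PAXY correspondence for arbitrary bundles}\label{s:pax}

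\subsection{The two models and their $I$-functions}

On $\Gr(r,E)=\Gr(s,E^\vee)$ the tautological bundles fit in a sequence
\[
0\to S_s\to E^\vee\to S_r^\vee\to0.
\]
The PAX model $j\colon Z_A\to\Gr(r,E)$ is the zero locus of the section of $S_r^\vee\otimes F$ induced by $A$. The PAXY model $\widehat Z_A\subset\tot(S_s\otimes F)$ is the locus where the tautological section equals $A$. By the sequence, projection identifies $\widehat Z_A$ with $Z_A$.

Unless stated otherwise, we assume that $E^\vee\otimes F$ is convex and that the section defining $Z_A$ is transverse. By Bertini's theorem, both hold if $E^\vee\otimes F$ is globally generated and $A$ is generic. The quotient $S_r^\vee\otimes F$ of $E^\vee\otimes F$ is then convex.

Fix a splitting $J_{\beta,b,c}$ along $(E,F)$, with blocks $x_1,\dots,x_m$ and $v_1,\dots,v_n$. Convexity says that on a rational curve every degree of $E^\vee$ is at least every degree of $F^\vee$. So \eqref{e:minmax} gives
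\begin{equation}\label{e:bc}
J_{\beta,b,c}\neq0\quad\Longrightarrow\quad b_i\geq c_k\ \text{ for all }i,k.
\end{equation}

Let $y$ and $w$ stand for the Chern roots of $S_r^\vee$ and $S_s^\vee$. The modification factors of \cite{PSW} become
\begin{align*}
N^{PAX}_{b,c,d}&=\rho_d(y)\prod_{j=1}^r\frac{\prod_k[y_j-v_k]_{d_j-c_k}}{\prod_i[y_j-x_i]_{d_j-b_i}},\\
N^{PAXY}_{b,c,d}&=\rho_d(w)\,\frac{\prod_{i,k}[x_i-v_k]_{b_i-c_k}}{\prod_{j=1}^s\big(\prod_i[w_j+x_i]_{d_j+b_i}\prod_k[-w_j-v_k]_{-d_j-c_k}\big)}.
\end{align*}
In the first, $d\in\ZZ^r$ satisfies $d_j\geq\min b$. In the second, $d\in\ZZ^s$ satisfies $d_j\geq-\max b$. By \eqref{e:bc}, both factors are power series apart from the denominator of $\rho_d$.

\begin{definition}
For insertions $\varphi$ and $\hat\varphi$, set
\begin{align*}
I_{Z_A}[\varphi](q',q_1)&=j^*\Big\langle\sum_{\beta,b,c,d}(q')^\beta q_1^{|d|}J_{\beta,b,c}\,N^{PAX}_{b,c,d}\,\varphi(y+dz)\Big\rangle,\\
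I_{\widehat Z_A}[\hat\varphi](q,q_1)&=j^*\Big\langle\sum_{\beta,b,c,d}q^\beta q_1^{|d|}J_{\beta,b,c}\,N^{PAXY}_{b,c,d}\,\hat\varphi(-w-dz)\Big\rangle.
\end{align*}
The coefficients of the insertions are evaluated at
\begin{equation}\label{e:subs}
\xi=x+bz,\qquad\eta=v+cz,\qquad p=(-1)^{r-1}q_1.
\end{equation}
We write $I_{Z_A}=I_{Z_A}[1]$ and $I_{\widehat Z_A}=I_{\widehat Z_A}[1]$.
\end{definition}

A curve class $\gamma$ over $\beta$ has weight $(q')^\beta q_1^{\gamma\cdot c_1(S_r^\vee)}$ in the first series and $q^\beta q_1^{\gamma\cdot c_1(S_s^\vee)}$ in the second. These agree when $(q')^\beta=q^\beta q_1^{\beta\cdot c_1(E)}$. Both functions are then power series in $q_1$ and the monomials $q^\beta q_1^{-\beta\cdot\ell}$, for $\ell$ sufficiently ample.

Pullback to the flag bundle of $E$ is injective, so we may compute the brackets after substituting
\begin{equation}\label{e:flagsub}
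y_j=x_j,\qquad w_j=-x_{r+j}.
\end{equation}
A PAX term then vanishes unless all $a_j:=d_j-b_j$ are nonnegative. A PAXY term vanishes unless all $a_j:=d_j+b_{r+j}$ are nonnegative.

\subsection{A quantum Thom--Porteous formula for non-split bundles}

\begin{proposition}\label{p:cone}
For all small insertions $\varphi$ and $\hat\varphi$, the series $I_{Z_A}[e^{\varphi/z}]$ and $I_{\widehat Z_A}[e^{\hat\varphi/z}]$ lie on $\cL_{Z_A}$.
\end{proposition}

\begin{proof}
Twisting $E$ and $F$ by one line bundle leaves $Z_A$ and the modification factors unchanged, after shifting $d$. It changes the coordinates on the Novikov ring, and it shifts the arguments of insertions by $\ell+(\beta\cdot\ell)z$. By Remark~\ref{r:twist} and Lemma~\ref{l:modify}(a), we may therefore twist freely. By the same lemma it suffices to treat the insertion $e^{t/z}$, with $t$ a general linear combination of the elementary symmetric polynomials of the three blocks.

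For the PAX model, twist so that $E^\vee$ and $F^\vee$ are globally generated. Apply Proposition~\ref{p:gr} to $\Gr(r,E)$, and then Lemma~\ref{l:modify}(b) to $V=S_r^\vee\otimes F$. The new factor is
\[
\prod_{j,k}\{y_j-v_k\}_{d_j-c_k}.
\]
In every term that survives \eqref{e:flagsub} we have $d_j\geq b_j\geq c_k$. So this factor is a polynomial in $\epsilon$ of degree $n|d|-r|c|$, which is the degree of $c_1(V)$. Now (G3) gives the claim, once the variables $Q$ for $E$ and $F$ are set to $1$ and the remaining one is renamed $q_1$.

For the PAXY model, twist so that $E$ and $F$ are globally generated. Apply Proposition~\ref{p:gr} to $\Gr(s,E^\vee)$, using the splitting along $(E^\vee,F^\vee)$; this step is empty if $s=0$. Then apply Lemma~\ref{l:modify}(b) to the same bundle $V$, written as $(E^\vee-S_s)\otimes F$. The new factor is
\[
\prod_{i,k}\{x_i-v_k\}_{b_i-c_k}\Big/\prod_{j,k}\{-w_j-v_k\}_{-d_j-c_k}.
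\]
After \eqref{e:flagsub}, by \eqref{e:cocycle}, it becomes
\[
\prod_{i\leq r,\,k}\{x_i-v_k\}_{b_i-c_k}\prod_{j\leq s,\,k}\{x_{r+j}-v_k-(d_j+c_k)z\}_{a_j}.
\]
In every surviving term all subscripts are nonnegative. Their sum is $n|b|+n|d|-r|c|$, which is the degree of $c_1(V)$ in these coordinates. So (G3) applies again.
\end{proof}

We can now state the correspondence.

\begin{theorem}\label{t:main}
For all ranks $m$ and $n$, every splitting, and every insertion $\hat\varphi$,
\[
I_{\widehat Z_A}[\hat\varphi](q,q_1)=I_{Z_A}\big[e^{\Theta/z}\hat\varphi^\dagger\big](q',q_1),\qquad(q')^\beta=q^\beta q_1^{\beta\cdot c_1(E)}.
\]
For $m\geq n$ and $\hat\varphi=1$, this is the identity in parts \textup{(1)--(3)} of Theorem~\ref{i:main}.
\end{theorem}

\subsection{The proof of Theorem~\ref{t:main}}

\begin{proof}
Fix $(\beta,b,c)$ and make the substitutions \eqref{e:subs} and \eqref{e:flagsub}. We extract a common factor from the two models, as is done at torus-fixed points in \cite{PSW}. Put
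\[
C=\prod_{j\leq r}\frac{\prod_k[x_j-v_k]_{b_j-c_k}}{\prod_{i>r}[x_j-x_i]_{b_j-b_i}}.
\]
Use \eqref{e:cocycle} to split off from each bracket its value at $a=0$. In both models these values multiply to $C$, and we get
\begin{align*}
N^{PAX}_{b,c,d}&=C\,\rho_a(\xi')\prod_{j=1}^r\frac{\prod_k[\xi_j-\eta_k]_{a_j}}{\prod_i[\xi_j-\xi_i]_{a_j}}=C\,\rho_a(\xi')\prod_{j=1}^rf_{j,a_j},\\
N^{PAXY}_{b,c,d}&=C\,\rho_a(-\xi'')\prod_{j=1}^s\frac{1}{\prod_i[\xi_i-\xi_{r+j}]_{a_j}\prod_k[\xi_{r+j}-\eta_k]_{-a_j}}\\
&=C\,\rho_a(-\xi'')\,(-1)^{m|a|}\prod_{j=1}^sg_{r+j,a_j}.
\end{align*}
Now use \eqref{e:rho} and the congruence $s-1+m\equiv r-1\pmod2$. They give
\begin{equation}\label{e:reduce}
\begin{aligned}
\sum_dq_1^{|d|}N^{PAX}_{b,c,d}\,\varphi(y+dz)&=q_1^{b_1+\dots+b_r}\,C\,\cA[\varphi],\\
\sum_dq_1^{|d|}N^{PAXY}_{b,c,d}\,\hat\varphi(-w-dz)&=q_1^{b_1+\dots+b_r-|b|}\,C\,\cB[\hat\varphi].
\end{aligned}
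\end{equation}
Admissibility gives $-|b|=\beta\cdot c_1(E)$. By Proposition~\ref{p:fiber}, the second sum is therefore $q_1^{\beta\cdot c_1(E)}$ times the first, with $\varphi=e^{\Theta/z}\hat\varphi^\dagger$. At each order this is an identity of rational functions whose denominators are products of $z$ and the forms $x_i-x_j+hz$. It thus holds in $\cP[\Delta^{-1}]$. Multiply by $q^\beta J_{\beta,b,c}$, sum, and apply $j^*\langle\,\cdot\,\rangle$.

The last assertion follows from \eqref{e:cases}. In the case $m=n$, the $W$-invariant quantity $|\xi|-|\eta|$ evaluates to $D+(\beta\cdot D)z$, where $D=c_1(F)-c_1(E)$.
\end{proof}

The big $I$-functions are related by a change of parameters. Let $t(\lambda)$ be a polynomial whose coefficients are formal variables. Define $\Theta_t$ and $1_t^\dagger$ as in Section~\ref{s:fiber}, with $R(\lambda)$ replaced by $R(\lambda)e^{(t(\lambda)-t(\lambda-z))/z}$.

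\begin{corollary}\label{c:big}
For all $m$ and $n$,
\[
I_{\widehat Z_A}\big[e^{-\sum_jt(\hat y_j)/z}\big](q,q_1)=I_{Z_A}\big[e^{t'/z}\big](q',q_1),
\]
where $t'$ is the small insertion
\[
t'=\sum_{j=1}^rt(y_j)-\sum_{i=1}^mt(\xi_i)+\Theta_t+z\log1_t^\dagger.
\]
\end{corollary}

\begin{proof}
The replacement multiplies $f_{i,a}$ by $e^{(t(\xi_i+az)-t(\xi_i))/z}$ and $g_{i,a}$ by $e^{(t(\xi_i)-t(\xi_i-az))/z}$. So \eqref{e:fiber} for the new $R$, with $\hat\varphi=1$, says that $\cB[e^{-\sum t(\hat y_j)/z}]=\cA[e^{t'/z}]$ for the old one. Now use \eqref{e:reduce}.
\end{proof}

\begin{remark}\label{r:twisted}
Let $E$ and $F$ be any bundles, with no positivity assumption. In both $I$-functions, omit $j^*$ and replace each bracket containing a $v_k$ by braces. The proof of Proposition~\ref{p:cone}, stopped before (G3), shows that both series lie on the cone of $\Gr(r,E)$ twisted by $S_r^\vee\otimes F$. The first identity of Theorem~\ref{t:main} holds for them by the same proof, with $R(\lambda)=\prod_k(1+\epsilon(\lambda-\eta_k))$.
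\end{remark}

\subsection{Sharpness}

The range $m\geq n$ is exactly the range in which a prefactor from the base always suffices.

\begin{proposition}\label{p:nogo}
Suppose that $m<n$ and that $Z_A\to B$ has a fiber of positive dimension. Then the $\beta=0$ parts of the two $I$-functions satisfy no identity
\[
I_{\widehat Z_A}(q_1,u)=\Psi\cdot I_{Z_A}(q_1',u')
\]
in which $\Psi$ and $u'$ take values in $H^*(B)$ and $q_1'=\kappa q_1+O(q_1^2)$ is a scalar series with $\kappa\neq0$.
\end{proposition}

\begin{proof}
Restrict to such a fiber. It is a Grassmannian inside $\Gr(r,m)$, on which $c_1(S_r^\vee)\neq0$. Classes from $B$ become scalars, so we may set $x=v=0$. Also $b=c=0$, since $\beta=0$.

In a PAXY term with $d_j>0$, the numerator is divisible by $w_j^n$. But $w_j^m=0$ on the flag bundle of $S_s$ over $\Gr(s,m)$. By \eqref{e:push}, $I_{\widehat Z_A}$ therefore restricts to a nonzero scalar.

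Up to an invertible scalar, the coefficient of $q_1$ in $I_{Z_A}$ restricts to
\[
\sum_{j=1}^r(y_j+z)^{n-m}\prod_{i\neq j}\frac{y_j-y_i+z}{y_j-y_i}
=\frac1z\Res\Big((\lambda+z)^{n-m}\prod_{i=1}^r\Big(1+\frac z{\lambda-y_i}\Big)\Big).
\]
Its component in $H^2$ is $\binom{n-m+r-1}{r}z^{n-m-1}c_1(S_r^\vee)\neq0$. So the right side of the proposed identity cannot restrict to a nonzero scalar.
\end{proof}

Convexity cannot be dropped from Proposition~\ref{p:cone}, even when both series are defined.

\begin{example}\label{e:K3}
Let $B$ be a projective K3 surface containing a smooth rational curve $C$. Take $E=\cO$, $F=\cO(C)$ and $s=0$, and let $A$ be the equation of $C$, so that $Z_A=C$. Here $J_B=e^{u/z}$, and the single term $J_{0,0,0}$ is a splitting. Both $I$-functions are defined, and both equal $1$ at $u=q_1=0$. But the point of $\cL_{\PP^1}$ with $\mathbf t=0$ has a nonzero term in degree one. So neither function lies on the cone.
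\end{example}

\end{document}
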